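# The geometric Hopf invariants and multiple points

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the Double Point Theorem of Crabb and Ranicki to $r$-fold points and find the exact range in which it has a converse. Let $f:M^m\looparrowright N^{m+c}$ be an immersion. For $r\geq3$ and $m\leq rc-2$, the $r$-th geometric Hopf invariant of the fibrewise Umkehr map is the only obstruction to removing the $r$-fold points of $f$ by a regular homotopy. For $r\geq2$ and $m\leq 2(r-1)c-3$, the $r$-fold points can be removed if and only if the Umkehr map compresses into stage $r-1$ of the configuration space filtration. The first bound is sharp for all $c\geq1$, and the second for all $c\geq2$.

## Introduction

The geometric Hopf invariant of a stable map $F:\Sigma^\infty X\to\Sigma^\infty Y$ is the $\mathbb Z_2$-equivariant stable class
$$h(F)=(F\wedge F)\Delta_X-\Delta_YF .$$
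The main result of Crabb and Ranicki [3] is the Double Point Theorem: when $F$ is the Umkehr map of a generic immersion $f:M^m\looparrowright N^n$, the double point manifold represents $h(F)$. For the fibrewise Umkehr map there is a converse [3, Appendix C], which rests on the work of Haefliger [6] and Hatcher and Quinn [7]. With $c=n-m$, it says that if $m\leq2c-3$ and $h(F)=0$, then $f$ is regularly homotopic to an embedding.

An *$r$-fold point* of $f$ is a point of $N$ with at least $r$ preimages. Vogel [17], Koschorke and Sanderson [10] and Szűcs related such points, up to bordism of immersions, to the configuration space model of $\Omega^\infty\Sigma^\infty$ and its James–Hopf invariants; see Eccles and Grant [4]. Klein [9] has identified $h$ with the second of these invariants.

Removing $r$-fold points by a regular homotopy is harder, since $M$ is not allowed to change. Salikhov [15] showed that a bordism class of $r$-fold points is the only obstruction when $m\leq rc-r-1$. For maps of complexes to Euclidean space, the analogous deleted product criterion was obtained by Mabillard and Wagner [13] and Skopenkov [16] in the *$r$-metastable range* $m\leq rc-3$. Avvakumov, Mabillard, Skopenkov and Wagner [1] added the case $c=2$, $m=2r-2$, $r\geq3$. In all these ranges a generic immersion has no $(r+1)$-fold points.

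Throughout, manifolds are smooth, $M$ is closed but not necessarily connected, $N$ has empty boundary, and $c\geq1$. We write $F$ for the fibrewise Umkehr map of $f$. It is a stable section of a bundle of Thom spaces $Y\to N$. We define geometric Hopf invariants $h_r(F)$, with $h_2=h$, and prove three theorems.

**Theorem A** (Multiple Point Theorem). *If $f$ is self-transverse, then $h_r(F)$ is the bordism class of its manifold of $r$-fold points.*

Theorem 2.1 computes the entire $\Sigma_r$-equivariant class of $F^{\wedge r}$. The principal results are the next two. Let $\Gamma_kY$ be the bundle of configurations of at most $k$ points of $\mathbb R^\infty$ labelled in a fibre of $Y$.

**Theorem B.** *Let $r\geq2$.*

(i) *If $m\leq2(r-1)c-3$, then $f$ is regularly homotopic to an immersion without $r$-fold points if and only if $F$ is represented by a compactly supported section of $\Gamma_{r-1}Y$.*

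(ii) *For every $c\geq2$ and $m\geq2(r-1)c-2$ there is an immersion $f$ for which $F$ is so represented, but which is not homotopic to any map without $r$-fold points.*

**Theorem C.** *Let $r\geq3$.*

(i) *If $m\leq rc-2$, then $f$ is regularly homotopic to an immersion without $r$-fold points if and only if $h_r(F)=0$.*

(ii) *For every $c\geq1$ and $m\geq rc-1$ there is an immersion $f$ with $h_r(F)=0$ which is not homotopic to any map without $r$-fold points.*

In the range of Theorem B a generic immersion can have points of multiplicity up to $2r-2$. No assumption is made on fundamental groups or orientations. The examples in the two parts (ii) have disconnected $M$. We do not determine the optimal ranges for connected $M$ or for $N=\mathbb R^n$, nor whether Theorem B(i) is sharp for $c=1$.

The proofs do not use a Whitney trick. We allow $M$ to change by a bordism, and then recover it by ambient surgery of the kind used for embeddings by Haefliger [5] and Levine [11]. The range is large because the handles need avoid only the $(r-1)$-fold points.

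Sections 1 and 2 construct $h_r$ and prove Theorem A. Section 3 expresses the compression of $F$ in terms of bordism. Theorems B(i) and C(i) are proved in Sections 4 and 5, and the examples are in Section 6.

## 1. The higher geometric Hopf invariants

We first recall the fibrewise Umkehr map of [3, Appendices A and C].

Write $V^\infty$ for the one-point compactification of an inner product space $V$, and $X^+$ for $X$ with a base point adjoined. For a bundle $Z\to N$ of pointed spaces, let $\omega_N(Z)$ be the group of compactly supported fibrewise stable maps $N\times S^0\to Z$. All constructions on such bundles are made fibrewise, and pullbacks of vector bundles are often left implicit.

Let $\mathcal B\to N$ be a fibration, and let $\xi$ be a vector bundle of rank $k$ over $\mathcal B$, with fibrewise Thom space $T_N(\xi)$. The transverse preimage of the zero section gives the duality isomorphism [2, Proposition 4.1]
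$$\omega_N(T_N(\xi))\cong\omega_0(\mathcal B;\xi-\tau_N). \tag{1}$$
The right side is the bordism group of closed $(n-k)$-manifolds $L$ with a map $L\to\mathcal B$ and a stable isomorphism $\tau_L\oplus\xi\cong\tau_N$.

Let $f:M\looparrowright N$ have normal bundle $\nu$. Its path fibration is
$$\mathcal M=\{(x,\alpha)\in M\times N^{[0,1]}\mid\alpha(0)=f(x)\}\to N;\quad(x,\alpha)\mapsto\alpha(1).$$
Pull $\nu$ back to $\mathcal M$ and put $Y=Y_f=T_N(\nu)$. The fibres of $Y$ are $(c-1)$-connected.

Extend $f$ to an immersion $\bar f:D(\nu)\to N$ of a thin disc bundle. A vector $z\in D(\nu)$, together with the path $t\mapsto\bar f(tz)$, gives a point $\ell(z)$ in the fibre of $Y$ over $\bar f(z)$. Choose $e:D(\nu)\to V$ so that $(e,\bar f)$ is an embedding. By compactness there is an $\epsilon>0$ such that $\|e(z)-e(z')\|>2\epsilon$ whenever $z\neq z'$ and $\bar f(z)=\bar f(z')$. Let $\kappa:V^\infty\to V^\infty$ be the radial collapse onto the open $\epsilon$-ball $B_\epsilon$.

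**Definition 1.1.** The *fibrewise Umkehr map* $F\in\omega_N(Y)$ is represented over $y\in N$ by
$$V^\infty\to V^\infty\wedge Y_y;\quad v\mapsto\begin{cases}\kappa(v-e(z))\wedge\ell(z)&\text{if }\bar f(z)=y,\ \|v-e(z)\|<\epsilon,\\ *&\text{otherwise.}\end{cases}$$
Under (1) it is the class of $M$, mapped to $\mathcal M$ by constant paths.

Let $G$ be a finite group acting on $Z$ over the trivial action on $N$. For $H\leq G$ write $\mathcal NH$ for the normalizer and $\mathcal WH=\mathcal NH/H$. The tom Dieck splitting [12, Chapter V] is
$$\omega_N^G(Z)\cong\bigoplus_{(H)}\omega_N\big((E\mathcal WH)^+\wedge_{\mathcal WH}Z^H\big), \tag{2}$$
with one summand for each conjugacy class. The Adams isomorphism identifies the $H$-summand with $\omega_N^{\mathcal WH}((E\mathcal WH)^+\wedge Z^H)$, matching a free $\mathcal WH$-manifold with its quotient. This group is mapped into $\omega^G_N(Z)$ by collapsing $E\mathcal WH$, inflating to $\mathcal NH$, including $Z^H$ in $Z$, and inducing to $G$. The fibrewise statement follows from the usual one by induction over the cells of $N$.

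The $r$-th smash power of a map $V^\infty\to V^\infty\wedge Y$ is a $\Sigma_r$-map $(V^r)^\infty\to(V^r)^\infty\wedge Y^{\wedge r}$. So every $F\in\omega_N(Y)$ has a power $F^{\wedge r}\in\omega_N^{\Sigma_r}(Y^{\wedge r})$.

**Definition 1.2.** The *$r$-th geometric Hopf invariant*
$$h_r(F)\in\omega_N(\mathcal D_rY),\qquad\mathcal D_rY=(E\Sigma_r)^+\wedge_{\Sigma_r}Y^{\wedge r},$$
is the component of $F^{\wedge r}$ at the trivial subgroup in (2).

It is natural for fibrewise pointed maps $Y\to Y'$. For $r=2$ the other component is the fixed point term $\Delta_YF$. Thus $h_2(F)=F\wedge F-\Delta_YF$ is the invariant of [3].

## 2. The multiple point theorem

We now compute all the components of $F^{\wedge r}$ for an Umkehr map.

Let $D_k(f)$ be the space of ordered $k$-tuples of distinct points of $M$ with a common image. If $f$ is self-transverse, this is a closed free $\Sigma_k$-manifold of dimension $n-kc$, immersed in $N$ with normal bundle $\nu\times\dots\times\nu$. Constant paths map it to the $k$-fold fibre power of $\mathcal M$. For each subgroup $\mathcal W\leq\Sigma_k$ we therefore get from (1) a class
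$$[D_k(f)/\mathcal W]\in\omega_N\big((E\mathcal W)^+\wedge_{\mathcal W}Y^{\wedge k}\big).$$

For a partition $\lambda$ of $\{1,\dots,r\}$ into $k$ blocks, let $\Sigma_\lambda\leq\Sigma_r$ be the subgroup preserving each block. Then $\mathcal N\Sigma_\lambda$ is the stabilizer of $\lambda$. The group $\mathcal W_\lambda=\mathcal W\Sigma_\lambda\leq\Sigma_k$ permutes blocks of equal size, and $(Y^{\wedge r})^{\Sigma_\lambda}=Y^{\wedge k}$.

**Theorem 2.1** (Multiple Point Theorem). *Let $f$ be self-transverse. The component of $F^{\wedge r}$ at $\Sigma_\lambda$ is $[D_k(f)/\mathcal W_\lambda]$, and its components at all other subgroups vanish. In particular,*
$$h_r(F)=[D_r(f)/\Sigma_r].$$

*Proof.* Let $X$ be the space of $r$-tuples $z=(z_1,\dots,z_r)$ in the open disc bundle with $\bar f(z_1)=\dots=\bar f(z_r)$. The set on which $F^{\wedge r}$ differs from the base point is a copy of $B_\epsilon^r\times X$. There the map is
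$$v\mapsto\kappa^{\wedge r}(v-e(z))\wedge\ell(z_1)\wedge\dots\wedge\ell(z_r),\qquad e(z)=(e(z_1),\dots,e(z_r)).$$

Since $\bar f$ is locally injective, each condition $z_i=z_j$ is open and closed in $X$. Hence $X=\coprod_\lambda X_\lambda$, where $\lambda$ records which coordinates agree. Let $F_\lambda$ equal $F^{\wedge r}$ on $B_\epsilon^r\times X_\lambda$ and be null elsewhere. Then $F^{\wedge r}$ factors equivariantly through a wedge indexed by the partitions, with components $F_\lambda$. Stably this wedge is a product, by the Wirthmüller isomorphism. So
$$F^{\wedge r}=\sum_{[\lambda]}\operatorname{ind}_{\mathcal N\Sigma_\lambda}^{\Sigma_r}F_\lambda ,$$
summed over the $\Sigma_r$-orbits of partitions.

Write $V^r=V_\lambda\oplus V_\lambda^\perp$, where $V_\lambda$ is the subspace fixed by $\Sigma_\lambda$. By rescaling, $\kappa^{\wedge r}$ is $\mathcal N\Sigma_\lambda$-homotopic, through maps supported in $B_\epsilon^r$, to a smash product $\kappa'\wedge\kappa''$ of collapses onto small balls in the two summands. For $z\in X_\lambda$ the centre $e(z)$ lies in $V_\lambda$. Therefore $F_\lambda\simeq F'_\lambda\wedge\kappa''$, where
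$$F'_\lambda:V_\lambda^\infty\to V_\lambda^\infty\wedge Y^{\wedge k}$$
is a fibrewise $\mathcal W_\lambda$-map. The factor $\kappa''$ is independent of $z$ and equivariantly homotopic to the identity.

The group $\mathcal W_\lambda$ acts freely on $X_\lambda$, so $F'_\lambda$ lifts to $(E\mathcal W_\lambda)^+\wedge Y^{\wedge k}$. Self-transversality says that $F'_\lambda$ is transverse to the zero section, with preimage $D_k(f)$. By the description of (2), the term $\operatorname{ind}F_\lambda$ lies in the $\Sigma_\lambda$-summand and equals $[D_k(f)/\mathcal W_\lambda]$. ∎

## 3. Configuration spaces and bordism

This section gives the fibrewise form of the Pontrjagin–Thom construction of [10, 17].

For a pointed space $Z$, let $\Gamma Z$ be the space of finite subsets of $\mathbb R^\infty=\bigcup_j\mathbb R^j$ with labels in $Z$, a point being deleted when its label is the base point. Configurations of at most $k$ points form $\Gamma_kZ$, and
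$$\Gamma_kZ/\Gamma_{k-1}Z=\mathcal D_kZ.$$
For connected well-pointed $Z$, collapsing onto small balls about the points gives a natural weak equivalence $\Gamma Z\simeq\Omega^\infty\Sigma^\infty Z$ [14, Theorem 6.1].

All sections and their homotopies will have compact support. Then $\omega_N(Y)$ is the set of homotopy classes of sections of $\Gamma Y$, and $F$ is the class of
$$s_f(y)=\{(e(z),\ell(z))\mid\bar f(z)=y\}.$$

**Lemma 3.1.** *Let $g:X\to N$ be a locally injective map of a compact metric space. If its restriction to a closed subset $A$ has no $r$-fold points, the same holds for some neighbourhood of $A$.*

*Proof.* Otherwise a sequence of $r$-tuples of distinct points with a common image converges to an $r$-tuple in $A$. By local injectivity the limit points are still distinct. ∎

In particular, if $f$ has no $r$-fold points and $D(\nu)$ is thin enough, then $s_f$ lies in $\Gamma_{r-1}Y$.

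**Definition 3.2.** (i) A *formal immersion* of an $(m+1)$-dimensional cobordism $W$ is a triple $(G,\xi,b)$. Here $G:W\to N$ is a map, $\xi$ is a vector bundle of rank $c$ over $W$, and
$$b:\tau_W\oplus\xi\cong\mathbb R\oplus G^*\tau_N$$
is a stable isomorphism. An immersion of one end of $W$ determines such data over that end, with the collar direction corresponding to $\mathbb R$.

(ii) An immersion $f':M'\looparrowright N$ is *bordant to $f$ over $M$* if there are a compact cobordism $W$ from $M'$ to $M$, a retraction $\rho:W\to M$, and a formal immersion $(G,\rho^*\nu,b)$ such that $G\simeq f\rho$ rel $M$ and the data at the ends are those of $f'$ and $f$.

**Proposition 3.3.** *The class $F$ is represented by a section of $\Gamma_{r-1}Y$ if and only if some immersion without $r$-fold points is bordant to $f$ over $M$.*

*Proof.* Suppose that $f'$ is such an immersion. The retraction and the homotopy give a fibrewise map $Y_{f'}\to Y_f$. By (1) this carries the Umkehr map of $f'$ to $F$. It carries $s_{f'}$ to a section of $\Gamma_{r-1}Y$.

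Conversely, let $s_t$ be a homotopy of sections from $s_0=s_f$ to a section $s_1$ of $\Gamma_{r-1}Y$, stationary near its ends. Let $U$ be the space of quadruples $(t,y,v,z)$ such that $(v,z)$ is a labelled point of $s_t(y)$ and the vector $z$ has length less than $1/2$.

Near a given configuration, its points and their labels move continuously, and any additional points have labels of length near $1$. So $U\to I\times N$ is a local homeomorphism, which makes $U$ a smooth manifold, and the subset $\|z\|\leq1/4$ is compact. Over $1\times N$ the fibres of $U$ have at most $r-1$ points.

The labels give a map $a:U\to\mathcal M$ over $N$ and a section $z$ of $a^*\nu$. Perturb this section by less than $1/4$ to be smooth and transverse to zero. Keep it unchanged near $t=0$ and independent of $t$ near $t=1$. Its zero set is a compact manifold $W$, immersed in $I\times N$ with normal bundle $a^*\nu$. At $t=0$ this immersion is $f$, and at $t=1$ it has no $r$-fold points. The map $a|_W$ provides both $\rho$ and the homotopy $G\simeq f\rho$. ∎

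## 4. Surgery on immersions

We now convert a bordism over $M$ into a regular homotopy. The first step removes the handles above the middle dimension.

**Proposition 4.1.** *If $f'$ is bordant to $f$ over $M$, the cobordism can be chosen to consist of $M'\times I$ and handles of index at most $\lfloor m/2\rfloor+1$.*

*Proof.* Arrange that $G=f\rho$ outside a collar of $M'$. Then $\rho$ is a normal map with respect to the stable bundle $\nu-f^*\tau_N$, and normal surgeries in the interior of $W$ preserve the structure in Definition 3.2(ii).

Take a handle decomposition of $W$ starting from $M$, in increasing order of index. Suppose that the first handle has index $k<m/2$. The retraction maps its core to a null-homotopy of its attaching sphere in $M$. Since $2k<m$, this null-homotopy is homotopic rel boundary to an embedded disc.

Consequently the union of $M\times I$ and this handle is the boundary connected sum of $M\times I$ with a $D^{m+1-k}$-bundle over $S^k$, and $\rho|_{S^k}$ is null-homotopic. The null-homotopy and $b$ stably trivialize the normal bundle of $S^k$. That bundle has rank at least $k+2$, so the stable trivialization comes from a framing. Perform the corresponding normal surgery [18, Theorem 1.1].

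This replaces $S^k\times D^{m+1-k}$ by $D^{k+1}\times S^{m-k}$, which has the same boundary. Thus it replaces the $k$-handle by an $(m-k)$-handle and leaves the other handles alone. The description includes the case $k=0$.

The number of handles of index less than $m/2$ has decreased. Reorder the handles and repeat until none remain. The dual decomposition then has indices at most $m+1-\lceil m/2\rceil=\lfloor m/2\rfloor+1$. ∎

The second step attaches the remaining handles in $N$. We use the Smale–Hirsch theorem [8] that immersions of positive codimension are classified up to regular homotopy by their differentials. We also use its relative version for a neighbourhood of a disc of dimension less than $n$, which holds in codimension zero as well.

**Proposition 4.2.** *Let $W$ be a cobordism from $M'$ to $M''$ with one handle, of index $k$, where $k\leq m$ and $k<(r-1)c$. Let $(G,\xi,b)$ be a formal immersion of $W$, given on $M'$ by an immersion $f'$ without $r$-fold points. Then it is homotopic rel $M'$ to one given on $M''$ by an immersion without $r$-fold points.*

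*Proof.* Having no $r$-fold points is an open condition on immersions, so we may suppose $f'$ self-transverse. In $\Omega=\mathbb R^k\times\mathbb R^{m+1-k}$, identify $S^{k-1}\times\mathbb R^{m+1-k}$ with the attaching region in $M'$, and $D^k\times0$ with the core. Let $\partial_t$ be the normal to the attaching region which points into the core.

*The core.* The handle is contractible, so over it we can write $\xi=\mathbb R\zeta\oplus\mathbb R^{c-1}$. Extend $f'$ to an immersion $\Phi$ of a neighbourhood of $S^{k-1}\times0$ in $\Omega$, with $d\Phi(\partial_t)=\zeta$. The summand $\mathbb R^{c-1}$ frames its normal bundle.

Wherever such a framed immersion is defined, it gives an isomorphism
$$b_\Phi:\tau_\Omega\oplus\mathbb R\zeta\oplus\mathbb R^{c-1}\to\mathbb R\oplus\Phi^*\tau_N,$$
which sends $\zeta$ to $(-1,0)$ and is given on the other summands by $d\Phi$ and the framing. Along $S^{k-1}$, the quarter turn
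$$\partial_t\mapsto(\cos\theta,\ \sin\theta\,\zeta),\qquad\zeta\mapsto(-\sin\theta,\ \cos\theta\,\zeta)\qquad(0\leq\theta\leq\pi/2) \tag{3}$$
deforms $b$ to $b_\Phi$.

Extend (3) to a homotopy of $b$ over $D^k$. Since $k<n$, we have $\pi_k(O,O(n))=0$. The resulting stable isomorphism therefore destabilizes, rel $S^{k-1}$, to an isomorphism $\tau_\Omega\oplus\mathbb R^{c-1}\cong G^*\tau_N$ over $D^k$. By the Smale–Hirsch theorem, $\Phi$ extends to a framed immersion of a neighbourhood of $D^k$ which realizes these data up to homotopy rel $S^{k-1}$.

*General position.* Trivialize $\Phi^*\tau_N$, and replace $\Phi$ by
$$(x,y)\mapsto\exp_{\Phi(x,y)}(\chi(x)p(x)).$$
Here $\chi$ is smooth, positive for $\|x\|<1$ and zero otherwise, and $p:\mathbb R^k\to\mathbb R^n$ is a small polynomial of degree less than $r$. Such polynomials take arbitrary values at $r$ distinct points, so parametric transversality applies.

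For generic $p$, consider the $r$-tuples of distinct points with a common image, of which $j\geq1$ lie in the open core and $r-j$ lie in $M'$. They form a manifold of dimension
$$n-(r-j)c-j(n-k)\ \leq\ k-(r-1)c\ <\ 0,$$
where we used $n-k\geq c$. Hence $f'\cup\Phi$ has no $r$-fold points on $M'\cup D^k$.

*The surgery.* Glue a compact neighbourhood of $D^k$ in $\Omega$ to $M'$ along the attaching region. On the resulting space $f'\cup\Phi$ is locally injective. By Lemma 3.1 it has no $r$-fold points on some neighbourhood of $M'\cup D^k$. Surgery along a sufficiently thin handle in $\Omega$ places $M''$ in that neighbourhood. We obtain an immersion $f''$ of $M''$ without $r$-fold points.

Near the handle, the trace of this surgery is a hypersurface of $\mathbb R\times\Omega$. Elsewhere it is a product. Thus $1\times(f'\cup\Phi)$ immerses $W$ in $\mathbb R\times N$, with ends $f'$ and $f''$. The normal bundle is $\xi$, with $\zeta$ the normal to the hypersurface.

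Along a radius of the core, starting from $M'$, the trace makes the quarter turn (3) from vertical to horizontal. It then remains horizontal, with tangential data $b_\Phi$. By the choice of $\Phi$, its formal data are homotopic rel $M'$ to $(G,\xi,b)$ on $M'\cup D^k$. This subspace is a deformation retract of $W$, so the homotopy extends over $W$. ∎

**Theorem 4.3.** *If $r\geq2$ and $m\leq2(r-1)c-3$, the following conditions are equivalent:*

(a) *$f$ is regularly homotopic to an immersion without $r$-fold points;*

(b) *some immersion without $r$-fold points is bordant to $f$ over $M$;*

(c) *$F$ is represented by a section of $\Gamma_{r-1}Y$.*

*Proof.* The trace of a regular homotopy gives (a) ⇒ (b), and (b) ⇔ (c) is Proposition 3.3. Assume (b). The case $m=0$ is trivial, so let $m\geq1$.

The handles in Proposition 4.1 have index
$$k\leq\lfloor m/2\rfloor+1\leq\min\{m,\ (r-1)c-1\}.$$
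Apply Proposition 4.2 to each in turn. This produces an immersion $f'':M\looparrowright N$ without $r$-fold points and with normal bundle $\nu$. It also produces a homotopy $f''\simeq f$, along which the two isomorphisms $\tau_M\oplus\nu\cong\tau_N$ are stably homotopic.

Suppose $c\geq2$. Then $\dim(M\times I)\leq n-1$ and $O/O(n)$ is $(n-1)$-connected, so the homotopy destabilizes. By the Smale–Hirsch theorem, $f''$ is regularly homotopic to $f$.

Suppose $c=1$, which forces $r\geq3$. The homotopy destabilizes except over the top cells. So the formal data of $f$ and $f''$ differ only on finitely many small discs, by elements of
$$\ker\big(\pi_mO(m+1)\to\pi_mO\big).$$
Let $e_0$ be the last basis vector of $\mathbb R^{m+1}$, and let $R_x$ be the reflection in $x^\perp$. This kernel is generated by $x\mapsto R_xR_{e_0}$, the clutching map of $\tau_{S^{m+1}}$. For even $m$ the generator has order at most two.

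Take a regular plane curve $(a(s),h(s))$ which equals $(s,0)$ outside $[1,2]$ and makes one small loop there. Then
$$su\mapsto(a(s)u,h(s))\qquad(s\geq0,\ u\in S^{m-1})$$
is an immersion $\mathbb R^m\looparrowright\mathbb R^{m+1}$, standard outside a compact set, with no triple points. Up to positive scaling its frame is the rotation in the plane of $u$ and $e_0$ through an angle $\theta(s)$ running from $0$ to $2\pi$. This rotation is $R_xR_{e_0}$ for $x=\cos(\theta/2)e_0-\sin(\theta/2)u$, and $x$ covers $S^m$ with degree $\pm1$. So the immersion realizes a generator of the kernel. The opposite loop realizes $(-1)^m$ times that generator.

Insert copies of these immersions into $f''$, near points of its image which have only one preimage. This corrects the regular homotopy class and creates only double points. ∎

This proves Theorem B(i).

**Example 4.4.** For $N=\mathbb R^n$, the bundle $Y$ is trivial with fibre equivalent to the Thom space $T(\nu)$. Condition (c) then says that the Pontrjagin–Thom class of $f$ lies in the image of
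$$\pi_n(\Gamma_{r-1}T(\nu))\to\pi_n^S(T(\nu)).$$

## 5. The geometric Hopf invariant and regular homotopy

Just below the dimension in which $(r+1)$-fold points appear, condition (c) reduces to the vanishing of $h_r(F)$.

**Proposition 5.1.** *If $F$ is represented by a section of $\Gamma_{r-1}Y$, then $h_r(F)=0$. The converse holds if $m\leq rc-2$.*

*Proof.* In the first case, Proposition 3.3 and its proof show that $F$ is the image of the Umkehr map of an immersion without $r$-fold points. So $h_r(F)=0$ by Theorem 2.1 and naturality.

For the converse we have $n\leq(r+1)c-2$. Make $f$ self-transverse. It has no $(r+1)$-fold points, so $s_f$ is a section of $\Gamma_rY$. Its image in $\Gamma_rY/\Gamma_{r-1}Y=\mathcal D_rY$ is transverse to the zero section, with preimage $D_r(f)/\Sigma_r$. By Theorem 2.1 the stable class of this image is $h_r(F)$.

The fibres of $\mathcal D_rY$ are $(rc-1)$-connected and $n\leq2rc-2$. By the Freudenthal theorem, if $h_r(F)=0$ then the image section is itself null-homotopic. Hence $s_f$ lifts to the fibrewise homotopy fibre of $\Gamma_rY\to\mathcal D_rY$.

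On each fibre, up to weak equivalence, $\Gamma_kY$ is obtained from $\Gamma_{k-1}Y$ by attaching cells of dimension at least $kc$. Thus $\Gamma_{r-1}Y\to\Gamma_rY$ is $(rc-1)$-connected and $\Gamma_{r-1}Y\to*$ is $c$-connected. By the Blakers–Massey theorem,
$$\Gamma_{r-1}Y\to\operatorname{hofib}(\Gamma_rY\to\mathcal D_rY)$$
is $((r+1)c-2)$-connected on fibres. Since $n\leq(r+1)c-2$, obstruction theory lifts the section to $\Gamma_{r-1}Y$, up to a compactly supported homotopy. ∎

*Proof of Theorem C(i).* For $r\geq3$ we have $rc-2\leq2(r-1)c-3$. Combine Proposition 5.1 with Theorem 4.3. ∎

For $r=2$ the same two results recover the classical range $m\leq2c-3$.

**Example 5.2.** Let $r\geq3$, $c\geq2$ and $n=rc$, with $M$ connected and $N$ simply connected. By (1), $h_r(F)$ is the number of $r$-fold points. It is counted in $\mathbb Z$ if $M$ is orientable and $c$ is even, and in $\mathbb Z_2$ otherwise. The $r$-fold points can be removed by a regular homotopy exactly when this number is zero. Salikhov [15, Corollary 1.1] proved this for $c>r$.

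## 6. Immersions with irremovable multiple points

It remains to show that both ranges are sharp. Cohomology in this section has real coefficients.

Put $q=(r-1)c$ and $K=(S^c)^{r-1}$. Let $J_1,\dots,J_{r-1}\subset K$ be the submanifolds on which one coordinate is the base point. They have trivial normal bundles and meet transversely in one point $z_0$. Let $Z$ be $K$ with a small open disc removed, away from the $J_i$. Then $\partial Z=S^{q-1}$, and $Z$ has a spine of dimension $q-c$.

In each example we rule out a map $g\simeq f$ for which no $r$ of the listed pieces of $M$ have a common image point. That is an open condition, so we may take $g$ smooth and generic.

### 6.1. Proof of Theorem C(ii)

First let $m=rc-1=q+c-1$.

*Construction.* Write $K=K_0\cup(S^{q-1}\times I)\cup K_1$, with $K_0=D^q$ and $K_1=Z$. From $S^c\times S^c$ remove two small open discs, one centred on each coordinate sphere, away from their intersection. Call the result $X$. What remains of the coordinate spheres is a pair of $c$-discs $\Delta_0,\Delta_1\subset X$. They meet in one point, and their boundaries lie on different components of $\partial X$. Put
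$$N=(K_0\times S^{2c-1})\cup(S^{q-1}\times X)\cup(K_1\times S^{2c-1}).$$
A function $X\to I$ taking the values $0$ and $1$ on the two boundary components gives a map $\pi:N\to K$. Define oriented $m$-dimensional submanifolds
$$\begin{aligned}P_i&=(K_i\times S^{c-1})\cup(S^{q-1}\times\Delta_i)&&(i=0,1),\\ P_j&=J_{j-1}\times S^{2c-1}&&(2\leq j\leq r).\end{aligned}$$

For $j\geq2$ the normal bundle of $P_j$ is trivial. As $2c\leq m$, surgery below the middle dimension [18, Theorem 1.2] replaces $P_j\to N$ by a normally bordant $c$-connected map $P'_j\to N$. By [8] we may take this to be a framed immersion. Let $f$ be the resulting immersion of
$$M=P_0\sqcup P_1\sqcup P'_2\sqcup\dots\sqcup P'_r .$$

*The Hopf invariant vanishes.* Let $B$ be the disjoint union of $P_0$, $P_1$ and $r-1$ copies of $N$. Give it the normal bundles over $P_0,P_1$ and trivial bundles of rank $c$ elsewhere. The path fibration of $B\to N$ has a fibrewise Thom space $Y_B$.

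The map $M\to B$ is $c$-connected. So is the induced map on the Borel constructions of the $r$-fold fibre powers of the path fibrations. By (1), the homomorphism
$$\omega_N(\mathcal D_rY_f)\to\omega_N(\mathcal D_rY_B)$$
is a map of bordism groups of dimension $n-rc=c-1$, and hence an isomorphism.

Also by (1), the Umkehr maps of $f$ and of $P_0\sqcup\dots\sqcup P_r\to N$ have the same image in $\omega_N(Y_B)$. We may therefore compute with the latter immersion, which is self-transverse.

The manifold $P_0$ misses every $P_j$ with $j\geq2$. Since $r\geq3$, the only $r$-fold points are
$$P_1\cap\dots\cap P_r=(\pi|_{P_1})^{-1}(z_0).$$
The homotopy pullback of $P_1$ and $r-1$ copies of $N$ over $N$ is $P_1$. So their class lies in a summand equal to the stable cohomotopy group $\{P_1^+;S^q\}$. It is the composite of $\pi|_{P_1}$ with the collapse $K\to S^q$ at $z_0$. This is null, because $\pi|_{P_1}$ is not surjective. By Theorem 2.1, $h_r(F)=0$.

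*The $r$-fold points cannot be removed.* Let $v\in H^q(N)$ be the pullback of the orientation class of $K$. Up to sign it is the product of the Poincaré duals of $P'_2,\dots,P'_r$. It vanishes on $P_0$ and on $P_1$, since neither maps onto $K$.

Let $g_i:P_i\to N$, for $i=0,1$, be mutually transverse maps homotopic to the inclusions. Their coincidence set $L\subset P_0\times P_1$ is a closed oriented $(q-1)$-manifold. Choose a form $\omega$ representing $v$ and forms $x_i$ on $P_i$ with $dx_i=g_i^*\omega$. Put
$$\Lambda=\int_L(x_0-x_1).$$

For the inclusions, $L=S^{q-1}$ bounds in $P_i$ the manifold
$$R_i=(K_i\times\mathrm{pt})\cup(S^{q-1}\times\mathrm{arc}).$$
Hence $L$ is null-homologous in each $P_i$ for all $g_0,g_1$, and $\Lambda$ does not depend on the $x_i$. It does not depend on $\omega$, since replacing $\omega$ by $\omega+d\alpha$ adds the same form to $x_0$ and $x_1$ on $L$. It is also homotopy invariant: primitives can be chosen on $P_i\times I$, and their difference is closed on the coincidence cobordism. For the inclusions, Stokes' theorem gives
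$$\Lambda=\pm\int_{R_0\cup R_1}\omega=\pm1,$$
because $\pi:R_0\cup R_1\to K$ has degree $\pm1$.

Suppose that $g\simeq f$ has no $r$-fold points. Represent the duals of the $P'_j$ by forms supported near their images. The product of these forms vanishes near $g(P_0)\cup g(P_1)$. Taking it as $\pm\omega$, with $x_0=x_1=0$, gives $\Lambda=0$. This is a contradiction.

For $m=rc-1+s$ with $s\geq1$, use $f\times1_{S^s}$. The $r$-fold point manifold and its null-bordism are multiplied by $S^s$, so the Hopf invariant still vanishes. The obstruction argument applies with $v$ multiplied by the orientation class of $S^s$. ∎

### 6.2. Proof of Theorem B(ii)

Let $c\geq2$, and first take $m=2q-2$. For $r=2$ the construction is the familiar example obtained by attaching handles along the Borromean rings.

*The ambient manifold.* Let $T=S^{q-1}\times S^{q-1}$. Form an $(m+1)$-manifold
$$E=(Z\times D^{q-1})_A\cup(T\times[-1,1])\cup(Z\times D^{q-1})_B .$$
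The two copies of $\partial Z\times D^{q-1}$ are attached to $S^{q-1}\times D^{q-1}\subset T\times1$ and to $D^{q-1}\times S^{q-1}\subset T\times\{-1\}$, respectively. Then
$$E\simeq(Z\vee Z)\cup e^m .$$

Regard $D^{q-1}\times D^{c-1}$ as a disc in $S^{q+c-2}$. Enlarge $E\times D^{c-1}$ to the compact oriented $n$-manifold
$$\bar N=(Z\times S^{q+c-2})_A\cup(T\times[-1,1]\times D^{c-1})\cup(Z\times S^{q+c-2})_B,$$
and let $N$ be its interior. Submanifolds meeting $\partial\bar N$ will be pushed inwards along a thin collar. For $1\leq i\leq r-1$, let $A_i$ and $B_i$ be the copies of $J_i\times S^{q+c-2}$ in the two outer pieces. The intersections $\bigcap A_i$ and $\bigcap B_i$ meet $E$ in the two copies $\Delta_A,\Delta_B$ of $z_0\times D^{q-1}$.

*The last component.* Let $C_A$ be the upper boundary component of $E$. It is diffeomorphic to $\partial(Z\times D^{q-1})$, it contains $\partial\Delta_A$, and it misses $\Delta_B$.

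Push a spine of $Z$ off $z_0$. This gives a copy $Z'\subset\operatorname{int}Z\setminus\{z_0\}$ of $Z$ whose inclusion in $Z$ is a homotopy equivalence. Let $C_B=\partial(Z'\times\frac12D^{q-1})$ in the $B$-piece of $E$. Join $C_A$ to $C_B$ by a tube missing $\Delta_A\cup\Delta_B$, to obtain a two-sided hypersurface $C=C_A\#C_B$ of $E$. It is homologous to $\pm T$. Let $f$ be the immersion of
$$M=A_1\sqcup\dots\sqcup A_{r-1}\sqcup B_1\sqcup\dots\sqcup B_{r-1}\sqcup C$$
given by the inclusions.

The manifold $Z$ is simply connected, with a spine of dimension at most $q-2$. By general position $\partial(Z\times D^{q-1})\to Z$ is $q$-connected. It follows that $C$ and $E$ are simply connected. For $0<i\leq q-1$, the inclusion identifies both $H_i(C;\mathbb Z)$ and $H_i(E;\mathbb Z)$ with $H_i(Z;\mathbb Z)^2$. Thus $(E,C)$ is $(q-1)$-connected, and
$$H^{q-1}(A_i)=H^{q-1}(B_i)=H^{q-1}(C)=0. \tag{4}$$

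*The Umkehr map compresses.* Perform ambient surgery on $C$ in $E$ along $\Delta_A$. The result is a hypersurface $C'$ missing $\Delta_A\cup\Delta_B$. Each of the $A_i$, $B_i$ and $C'$ is embedded, and the $A_i$ miss the $B_j$. So together they give an immersion without $r$-fold points.

The trace of the surgery is a framed submanifold of $I\times N$ which deforms onto $C\cup\Delta_A\subset E$. Since $(E,C)$ is $(q-1)$-connected, its map to $E$ is homotopic rel $C$ to a retraction onto $C$. The new immersion is therefore bordant to $f$ over $M$. By Proposition 3.3, $F$ is represented by a section of $\Gamma_{r-1}Y$.

*A triple product on the boundary.* Choose a $(q-1)$-form $\omega$ on $S^{q-1}$ of integral $1$, vanishing near $D^{q-1}$. Extend it to a form $\eta$ on $Z$, pulled back from $\partial Z$ on a collar. Then $d\eta$ is compactly supported in the interior and has integral $\pm1$. Choose also a $(c-1)$-form $\theta$ on $[-1,1]\times D^{c-1}$, vanishing near $\{\pm1\}\times D^{c-1}$, such that $d\theta$ is compactly supported in the interior and has integral $1$.

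Define forms on the three pieces of $\bar N$ as follows, where $\omega_1,\omega_2$ are the pullbacks of $\omega$ from the two factors of $T$.

| | $A$-piece | middle piece | $B$-piece |
|---|---|---|---|
| $x_A$ | $\eta$ | $\omega_1$ | $0$ |
| $x_B$ | $0$ | $\omega_2$ | $\eta$ |
| $x_C$ | $0$ | $\theta$ | $0$ |

Their differentials have compact support in $N$. Up to sign they represent in $H_c^*(N)$ the product of the duals of the $A_i$, the product of the duals of the $B_i$, and the dual of $C$. By Stokes' theorem,
$$\int_{\partial\bar N}x_Ax_Bx_C=\pm\int\omega_1\,\omega_2\,d\theta=\pm1. \tag{5}$$

*The $r$-fold points cannot be removed.* Suppose that $g\simeq f$ has no $r$-fold points. Choose neighbourhoods $U_P$ of the images of the components $P$ so that no $r$ of them meet. Let $u_P$ be a closed form, compactly supported in $U_P$ and Poincaré dual there to $g_*[P]$. Thus
$$\int_Nu_P\gamma=\pm\int_Pg^*\gamma \tag{6}$$
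for every $m$-form $\gamma$ which is closed on $U_P$.

Put $u_A=\prod u_{A_i}$ and $u_B=\prod u_{B_i}$. After adding compactly supported forms to $x_A,x_B,x_C$, which does not affect (5), we have
$$dx_A=\pm u_A,\qquad dx_B=\pm u_B,\qquad dx_C=\pm u_C.$$
Hence
$$\pm1=\int_Nu_Ax_Bx_C\ \pm\int_Nx_Au_Bx_C\ \pm\int_Nx_Ax_Bu_C. \tag{7}$$

On $U_{A_1}$ both $x_B$ and $u_{A_2}\cdots u_{A_{r-1}}x_C$ are closed $(q-1)$-forms, because no $r$ of the neighbourhoods meet. By (6), the first integral is the cup product of two classes in $H^{q-1}(A_1)$. It vanishes by (4), and the second vanishes in the same way. On $U_C$ both $x_A$ and $x_B$ are closed, so the third also vanishes by (6) and (4). This contradicts (7).

For $m=2q-2+s$ with $s\geq1$, use $f\times1_{S^s}$ and multiply the bordism by $S^s$. Insert a volume form $w$ of $S^s$ in (5) and (7). By (4), multiplication by $[w]$ annihilates $H^{q-1}(P\times S^s)$ for each component $P$. So the three integrals again vanish. ∎

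## References

1. S. Avvakumov, I. Mabillard, A. Skopenkov and U. Wagner, *Eliminating higher-multiplicity intersections, III. Codimension 2*, Israel J. Math. **245** (2021); arXiv:1511.03501.
2. M. C. Crabb, *The homotopy coincidence index*, J. Fixed Point Theory Appl. **7** (2010), 1–32.
3. M. Crabb and A. Ranicki, *The geometric Hopf invariant and surgery theory*, Springer, 2017; arXiv:1602.08832.
4. P. J. Eccles and M. Grant, *Bordism groups of immersions and classes represented by self-intersections*, Algebr. Geom. Topol. **7** (2007), 1081–1097.
5. A. Haefliger, *Knotted $(4k-1)$-spheres in $6k$-space*, Ann. of Math. **75** (1962), 452–466.
6. A. Haefliger, *Plongements différentiables dans le domaine stable*, Comment. Math. Helv. **37** (1962/63), 155–176.
7. A. Hatcher and F. Quinn, *Bordism invariants of intersections of submanifolds*, Trans. Amer. Math. Soc. **200** (1974), 327–344.
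8. M. W. Hirsch, *Immersions of manifolds*, Trans. Amer. Math. Soc. **93** (1959), 242–276.
9. J. R. Klein, *On the stable Hopf invariant*, arXiv:2603.07854.
10. U. Koschorke and B. Sanderson, *Self-intersections and higher Hopf invariants*, Topology **17** (1978), 283–290.
11. J. Levine, *On differentiable imbeddings of simply-connected manifolds*, Bull. Amer. Math. Soc. **69** (1963), 806–809.
12. L. G. Lewis, J. P. May and M. Steinberger, *Equivariant stable homotopy theory*, Lecture Notes in Math. **1213**, Springer, 1986.
13. I. Mabillard and U. Wagner, *Eliminating higher-multiplicity intersections, II. The deleted product criterion in the $r$-metastable range*, arXiv:1601.00876.
14. J. P. May, *The geometry of iterated loop spaces*, Lecture Notes in Math. **271**, Springer, 1972.
15. K. Salikhov, *Multiple points of immersions*, arXiv:math/0203118.
16. A. Skopenkov, *Eliminating higher-multiplicity intersections in the metastable dimension range*, arXiv:1704.00143.
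17. P. Vogel, *Cobordisme d'immersions*, Ann. Sci. École Norm. Sup. (4) **7** (1974), 317–357.
18. C. T. C. Wall, *Surgery on compact manifolds*, 2nd edition, Amer. Math. Soc., 1999.
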